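\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Gg}{\mathfrak{G}}
\newcommand{\dsc}{\oplus_C}
\newcommand{\dsz}{\oplus_Z}
\newcommand{\wt}{\widetilde}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{exm}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
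\numberwithin{equation}{section}

\begin{document}

\title[Pullbacks and $C^*$-correspondences]{Pullbacks of $C^*$-algebras associated to
$C^*$-correspondences and applications to topological graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The problem of when a restricted direct sum of $C^*$-correspondences gives rise to the pullback
of the associated (relative) Cuntz-Pimsner algebras is studied. A necessary and sufficient
condition is obtained under the sole assumption that one of the two morphisms is surjective.
A second criterion needs no surjectivity. It applies to nondegenerate diagrams whose coefficient
algebras satisfy an excision inequality, and for these the pullback is always the Cuntz-Pimsner
algebra of an explicit correspondence. Criteria for pushouts of topological graphs are deduced.
Finally, it is proved that if either nondegeneracy or excision is dropped, then the pullback
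property is no longer a Borel condition on the diagram.
\end{abstract}

\maketitle

\section{Introduction}

Many noncommutative spaces are built by gluing two simpler ones, and it is useful to know whether
a presentation of the pieces as Cuntz-Pimsner algebras survives the gluing. Two morphisms of
$C^*$-correspondences $\psi:(X,A)\to(Z,C)$ and $\omega:(Y,B)\to(Z,C)$ have a restricted direct sum
$X\dsz Y$, and the question is whether
\begin{equation}\label{eq:question}
 \Oo_{X\dsz Y}\cong\Oo_X\oplus_{\Oo_Z}\Oo_Y
\end{equation}
canonically. In their work on mirror quantum spheres, Robertson and Szyma\'nski
\cite[Theorem 3.3]{RS} proved \eqref{eq:question} when both morphisms are surjective, the left actions
on $X$ and $Y$ are by compact operators, and their kernels are complemented and have the
same image in $C$.

Later work has concentrated on special classes. Unions of directed graphs were treated by Hajac,
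Reznikoff and Tobolski \cite{HRT}, and Brooker and Spielberg \cite{BS} found a necessary and
sufficient condition for unions of relative graphs. Results with two surjections are also known for
higher-rank graphs \cite{KPSW} and groupoids \cite{CK}. Hajac and Tobolski \cite{HT} obtained
pullbacks of graph algebras in which only one map is surjective. Gothe, Quigg and Tobolski
\cite{GQT} gave sufficient conditions for attaching one topological graph to another.

Here we deal with arbitrary $C^*$-correspondences. Suppose that $\psi$ is surjective, and let
$\omega$ be any morphism. We prove that the canonical map in \eqref{eq:question} exists exactly when
$J_{X\dsz Y}\subset J_X\oplus J_Y$, and that it is then an isomorphism if and only if
\[
 (X\dsz Y)^{\otimes n}=X^{\otimes n}\oplus_{Z^{\otimes n}}Y^{\otimes n},\qquad
 Z^{\otimes n}J_Z=\psi^{\otimes n}(X^{\otimes n}J_X)+\omega^{\otimes n}(Y^{\otimes n}J_Y)
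\]
for all $n\ge0$. If $\omega$ is nondegenerate, these conditions collapse to the single equation
$J_Z=\psi_A(J_X)+\omega_B(J_Y)$. We then remove surjectivity altogether for nondegenerate diagrams
satisfying an excision inequality, which is automatic when $C$ is finite dimensional. Both criteria
are proved for relative Cuntz-Pimsner algebras. The case of two surjections can also be approached
through the lattice of gauge invariant ideals, described by Katsura \cite{Ka2} and revisited by Frei
\cite{Fr}, so the main novelty lies in the non-surjective cases.

It is natural to ask for a criterion of the same kind with no hypotheses at all. We show that there is
none, in the following sense. Already for graph algebras of locally finite trees, the diagrams satisfying
\eqref{eq:question} do not form a Borel set.

Section \ref{sec:prelim} collects what we need about relative Cuntz-Pimsner algebras. The criterion for
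one surjective morphism is Theorem \ref{thm:surj} in Section \ref{sec:surj}. In Section
\ref{sec:exc} we prove the criterion without surjectivity, Theorem \ref{thm:exc}, and recover the
theorem of Robertson and Szyma\'nski. Section \ref{sec:graphs} contains the application to topological
graphs, together with a negative answer to a question from \cite{GQT}. The non-existence of a Borel
criterion is Theorem \ref{thm:borel} in Section \ref{sec:borel}.

\section{Relative Cuntz-Pimsner algebras}\label{sec:prelim}

In this section we fix notation and recall some standard facts. A $C^*$-correspondence $(X,A)$ is a right
Hilbert $A$-module $X$ with a $*$-homomorphism $\phi_X$ from $A$ to the adjointable operators on $X$.
Nothing further is assumed about $\phi_X$. Katsura's ideal is
$J_X=\phi_X^{-1}(\Kk(X))\cap(\ker\phi_X)^\perp$. Square brackets denote closed linear spans. If $I$ is an
ideal of $A$, then by \cite[Section 1]{Ka2}
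\[
 XI=\{\xi a:\xi\in X,\ a\in I\}=\{\xi\in X:\langle\xi,\xi\rangle\in I\}
\]
is a closed submodule, and $\|\xi+XI\|^2=\|\langle\xi,\xi\rangle+I\|$.

A \emph{representation} $(t,\pi)$ of $(X,A)$ on a $C^*$-algebra consists of a linear map $t$ and a
$*$-homomorphism $\pi$ with $t(\xi)^*t(\eta)=\pi(\langle\xi,\eta\rangle)$ and
$\pi(a)t(\xi)=t(\phi_X(a)\xi)$. It induces a $*$-homomorphism $t^+$ on $\Kk(X)$ with
$t^+(\theta_{\xi,\eta})=t(\xi)t(\eta)^*$. It is \emph{injective} if $\pi$ is. It \emph{admits a gauge
action} if the circle acts on $C^*(t,\pi)$ so that $z$ fixes $\pi(A)$ pointwise and multiplies $t(X)$ by $z$.
For an ideal $K\subset J_X$, the relative Cuntz-Pimsner algebra $\Oo(K,X)$ of \cite{MS} is universal for
representations with $\pi(a)=t^+(\phi_X(a))$ for $a\in K$. Thus $\Oo_X=\Oo(J_X,X)$.

The following statement combines \cite[Section 2 and Proposition 3.3]{Ka1} with
\cite[Section 11]{Ka2}; see also \cite{Kak}.

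\begin{theorem}\label{thm:giut}
Let $(t,\pi)$ be an injective representation of $(X,A)$, and put $K=\pi^{-1}(t^+(\Kk(X)))$.
\begin{enumerate}
\item The map $t^+$ and the maps induced by $t$ on the tensor powers of $X$ are isometric. Moreover
$K\subset J_X$, and $\pi(a)=t^+(\phi_X(a))$ for $a\in K$.
\item If $(t,\pi)$ admits a gauge action, then the canonical map $\Oo(K,X)\to C^*(t,\pi)$ is an isomorphism.
\end{enumerate}
For any ideal $K'\subset J_X$, the universal representation on $\Oo(K',X)$ is injective, admits a gauge
action and has $K=K'$.
\end{theorem}

From now on each correspondence $(X,A)$ carries a chosen ideal $K_X\subset J_X$. When these are Katsura's
ideals, the next definition is \cite[Definition 2.3]{RS}.

\begin{defn}
A \emph{morphism} $\psi:(X,A)\to(Z,C)$ consists of a linear map $\psi_X:X\to Z$ and a $*$-homomorphism
$\psi_A:A\to C$ such that
\begin{enumerate}
\item[(C1)] $\langle\psi_X(\xi),\psi_X(\eta)\rangle=\psi_A(\langle\xi,\eta\rangle)$ for $\xi,\eta\in X$,
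\item[(C2)] $\psi_X(\phi_X(a)\xi)=\phi_Z(\psi_A(a))\psi_X(\xi)$ for $a\in A$, $\xi\in X$,
\item[(C3)] $\psi_A(K_X)\subset K_Z$,
\item[(C4)] $\phi_Z(\psi_A(a))=\psi_X^+(\phi_X(a))$ for $a\in K_X$, where
$\psi_X^+(\theta_{\xi,\eta})=\theta_{\psi_X(\xi),\psi_X(\eta)}$.
\end{enumerate}
It is \emph{surjective} if both maps are, and \emph{nondegenerate} if $[\psi_X(X)C]=Z$.
\end{defn}

In the nondegenerate case (C4) follows from (C1) and (C2), since its two sides agree on $\psi_X(X)C$.
A morphism induces a gauge equivariant $*$-homomorphism $\Psi:\Oo(K_X,X)\to\Oo(K_Z,Z)$.

We regard $A$ and $X$ as subsets of $\Aa=\Oo(K_X,X)$. Then $X^{\otimes n}$ is identified with
$X^n=[X\cdots X]$, where $X^0=A$, and $\Kk(X)$ is identified with $[XX^*]$. We have
\[
 A\cap[XX^*]=K_X,
\]
and $\Psi$ restricts to $\psi^{\otimes n}$ on $X^n$. Write $X^{m*}$ for $(X^m)^*$. The sets $X^nX^{m*}$
span a dense subspace of $\Aa$. For $n\geq0$ put
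\[
 \Aa_n=[X^{n+j}X^{j*}:j\ge0],\qquad \Aa_n'=[X^{n+j}X^{j*}:j\ge1].
\]
Thus $\Aa_n$ is the $n$th spectral subspace of the gauge action, and $\Aa_0'$ is an ideal of $\Aa_0$.

For $n\ge1$, the algebra $[X^nX^{n*}]\cong\Kk(X^{\otimes n})$ has an approximate unit of the form
$e_\lambda=x_\lambda x_\lambda^*$, where $x_\lambda$ is a finite row of norm at most one with entries in
$X^n$. We call it a \emph{standard approximate unit for $X^n$}. It satisfies $e_\lambda z\to z$ for all
$z\in[X^n\mathcal M]$, where $\mathcal M$ is any $C^*$-algebra containing $\Aa$.

\begin{lemma}\label{lem:basic}
Let $n\ge0$.
\begin{enumerate}
\item We have $\Aa_n=X^n+\Aa_n'$ and $X^n\cap\Aa_n'=X^nK_X$.
\item If $\psi$ is a morphism and $I=\ker\psi_A$, then $X^n\cap\ker\Psi=X^nI$ and
$[XX^*]\cap\ker\Psi=[XIX^*]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(e_\lambda)$ be a standard approximate unit for $X$.

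(1) If $a\in A\cap\Aa_0'$, then $a=\lim e_\lambda a\in[XX^*]$. Hence $A\cap\Aa_0'=K_X$. Now $\Aa_n$ is a
Hilbert $\Aa_0$-module and $\Aa_n'=\Aa_n\Aa_0'$. So for $\xi\in X^n$,
\[
 \|\xi+\Aa_n'\|^2=\|\xi^*\xi+\Aa_0'\|=\|\xi^*\xi+K_X\|=\|\xi+X^nK_X\|^2 .
\]
The map $X^n/X^nK_X\to\Aa_n/\Aa_n'$ is therefore isometric. Its range is dense, so it is bijective.

(2) For $\xi\in X^n$ we have $\Psi(\xi)=0$ if and only if $\xi^*\xi\in I$. If $k\in[XX^*]\cap\ker\Psi$,
then $kX\subset XI$, so $k=\lim ke_\lambda\in[XIX^*]$. The reverse inclusion is clear.
\end{proof}

\section{Gluing along a surjection}\label{sec:surj}

In this section we settle the pullback problem when one of the two morphisms is surjective. By a
\emph{diagram} we mean any pair of morphisms $\psi:(X,A)\to(Z,C)$ and $\omega:(Y,B)\to(Z,C)$. Let
$\Aa,\Bb,\Cc$ be the relative Cuntz-Pimsner algebras of $X,Y,Z$, and let $\Psi,\Omega$ be the induced
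maps. Put
\[
 R=A\oplus B,\qquad V=X\oplus Y,\qquad K_V=K_X\oplus K_Y,\qquad \Rr=\Aa\oplus\Bb=\Oo(K_V,V),
\]
and define $\delta:\Rr\to\Cc$ by $\delta(x,y)=\Psi(x)-\Omega(y)$. The pullback of the $C^*$-algebras is
$\Pp=\Aa\oplus_\Cc\Bb=\ker\delta$. It is gauge invariant, with spectral subspaces $\Pp_n=\Pp\cap\Rr_n$.
The \emph{restricted direct sum} of \cite{BG,RS} is the correspondence $(W,D)$ given by
\[
 W=X\dsz Y=\Pp\cap V,\qquad D=A\dsc B=\Pp\cap R .
\]
Let $\Ss\subset\Pp$ be the $C^*$-algebra generated by $W$ and $D$, and put $K_W=D\cap[WW^*]$. By Theorem
\ref{thm:giut} we have $K_W\subset J_W$ and
\[
 \Ss=\Oo(K_W,W).
\]
In particular $W^{\otimes n}=W^n$ is a closed subspace of
$\Pp\cap V^n=X^{\otimes n}\oplus_{Z^{\otimes n}}Y^{\otimes n}$.

\begin{defn}
A diagram has the \emph{gluing property} if $\Ss=\Pp$.
\end{defn}

\begin{rmk}\label{rmk:katsura}
Suppose that $K_X,K_Y,K_Z$ are Katsura's ideals. By Theorem \ref{thm:giut}, the inclusion of $(W,D)$ in
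$\Pp$ extends to a $*$-homomorphism $\Oo_W\to\Pp$ if and only if $K_W=J_W$. This canonical map is injective
whenever it exists. Thus \eqref{eq:question} holds canonically if and only if $K_W=J_W$ and the diagram has the
gluing property.
\end{rmk}

\begin{theorem}\label{thm:surj}
Suppose that $\psi$ is surjective. Then $K_W=D\cap K_V$, and the diagram has the gluing property if and only
if
\begin{enumerate}
\item[(G1)] $W^{\otimes n}=X^{\otimes n}\oplus_{Z^{\otimes n}}Y^{\otimes n}$ for all $n\ge2$, and
\item[(G2)] $Z^{\otimes n}K_Z=\psi^{\otimes n}(X^{\otimes n}K_X)+\omega^{\otimes n}(Y^{\otimes n}K_Y)$ for all
$n\ge0$.
\end{enumerate}
In particular, $\Oo_{X\dsz Y}\cong\Oo_X\oplus_{\Oo_Z}\Oo_Y$ canonically if and only if
$J_{X\dsz Y}\subset J_X\oplus J_Y$ and \textup{(G1)}, \textup{(G2)} hold for Katsura's ideals.
\end{theorem}

The equality in (G1) is trivially true for $n=0,1$. The proof needs two lemmas, in which $\psi$ is surjective
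and $I=\ker\psi_A$. The first is a special case of the ideal theory of \cite{Ka2}, and we include the short
argument.

\begin{lemma}\label{lem:kernel}
The ideal $\ker\Psi$ is generated by the $C^*$-algebra $N=(A+[XX^*])\cap\ker\Psi$.
\end{lemma}

\begin{proof}
Let $q$ be the quotient map of $\Aa$ by the ideal generated by $N$. Since $I\subset N$, the map $q$ vanishes
on $I$ and $XI$. Hence $\pi(\Psi(a))=q(a)$ and $t(\Psi(\xi))=q(\xi)$ define a representation of $(Z,C)$, and
$t^+(\Psi(k))=q(k)$ for $k\in[XX^*]$. Given $c\in K_Z=C\cap[ZZ^*]$, choose $a\in A$ and $k\in[XX^*]$ with
$\Psi(a)=\Psi(k)=c$. Then $a-k\in N$, so $\pi(c)=q(k)=t^+(\phi_Z(c))$. By the universal property of $\Cc$,
the map $q$ factors through $\Psi$. Thus $\ker\Psi\subset\ker q$, and the reverse inclusion is clear.
\end{proof}

\begin{lemma}\label{lem:compacts}
We have $\Pp\cap[VV^*]=[WW^*]$. If \textup{(G1)} holds, then $\Pp\cap[V^nV^*]=[W^nW^*]$ for all $n\ge1$.
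\end{lemma}

\begin{proof}
Only the inclusions $\subset$ need proof. The second coordinate projection maps $W$ onto $Y$, and hence
$[WW^*]$ onto $[YY^*]$. So modulo $[WW^*]$ an element of $\Pp\cap[VV^*]$ has the form $(k,0)$ with
$\Psi(k)=0$. By Lemma \ref{lem:basic}, $k\in[(XI)(XI)^*]$. As $XI\oplus0\subset W$, we get $(k,0)\in[WW^*]$.

Now assume (G1) and let $u\in\Pp\cap[V^nV^*]$. Then $u^*u\in[WW^*]$ by the first part, so
$u=\lim ue_\lambda$ for a standard approximate unit for $W$. Since $uW\subset\Pp\cap V^n=W^n$, each
$ue_\lambda$ lies in $[W^nW^*]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surj}]
By Lemma \ref{lem:compacts}, $K_W=D\cap[VV^*]=D\cap K_V$. The last assertion will therefore follow from the
rest and Remark \ref{rmk:katsura}.

\emph{Necessity.} Assume that $\Ss=\Pp$. Let $n\geq2$ and $v\in\Pp\cap V^n$. Then
$v\in\Ss_n\subset[W^n\Ss]$, so $v=\lim e_\lambda v$ for a standard approximate unit for $W^n$. Since
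$W^{n*}v\subset\Pp\cap R=D$, we have $e_\lambda v\in W^n$. This proves (G1).

The inclusion $\supset$ in (G2) follows from (C3). An element of $Z^nK_Z$ can be written as $\zeta=\Psi(\xi)c$
with $\xi\in X^n$ and $c\in K_Z$. Choose $a\in A$ and $k\in[XX^*]$ with $\Psi(a)=\Psi(k)=c$. By Lemma
\ref{lem:basic} applied to $W$,
\[
 (\xi a-\xi k,0)\in\Pp_n=\Ss_n=W^n+\Ss_n'.
\]
So there is $(x,y)\in W^n$ with $\xi a-\xi k-x\in\Aa_n'$ and $y\in\Bb_n'$. As $\xi k\in\Aa_n'$, the same lemma
gives $\xi a-x\in X^nK_X$ and $y\in Y^nK_Y$. Finally $\zeta=\Psi(\xi a-x)+\Omega(y)$, which proves (G2).

\emph{Sufficiency.} Assume (G1) and (G2). The second coordinate projection maps $\Ss$ onto $\Bb$, so it is
enough to show that $\ker\Psi\oplus0\subset\Ss$. By Lemma \ref{lem:kernel} we have
$\ker\Psi=[(\Aa N)(\Aa N)^*]$. Thus it suffices to prove that
\[
 (\xi\eta^*g,0)\in\Ss\qquad\text{for }\xi\in X^n,\ \eta\in X^m,\ g\in N,\ n,m\ge0 .
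\]
If $m\ge1$, then $g^*\eta\in X^m\cap\ker\Psi=X^mI$. Write $g^*\eta=\eta'i^*$ with $\eta'\in X^mI$ and $i\in I$.
By (G1), $(\xi i,0)\in W^n$ and $(\eta',0)\in W^m$. Hence $(\xi\eta^*g,0)=(\xi i,0)(\eta',0)^*\in\Ss$.

If $m=0$, we absorb $\eta^*$ into $\xi$. Write $g=a-k$ with $a\in A$ and $k\in[XX^*]$. Then
$\Psi(a)=\Psi(k)\in K_Z$. By (G2) there are $x\in X^nK_X$ and $y\in Y^nK_Y$ with
$\Psi(\xi a)=\Psi(x)+\Omega(y)$. By (G1), $w=(\xi a-x,y)$ lies in $W^n$. Since $V^nK_V\subset[V^{n+1}V^*]$,
\[
 (\xi g,0)-w=(x-\xi k,-y)\in\Pp\cap[V^{n+1}V^*].
\]
This element belongs to $\Ss$ by Lemma \ref{lem:compacts}, and so does $(\xi g,0)$.
\end{proof}

Neither list of conditions can be cut off at a fixed exponent, even for finite graphs.

\begin{exm}
Fix $m\ge2$. Let $X$ be the correspondence of the graph $v_m\to\dots\to v_1\to v_0$ with a loop added at $v_1$
(our conventions for graphs are recalled in Section \ref{sec:graphs}). Let $Z$ be obtained by deleting $v_0$, and
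$Y$ by deleting both $v_0$ and $v_m$. Let $\psi$ be restriction and let $\omega$ be extension by zero. With
Katsura's ideals we have $\psi_A(J_X)=C=J_Z$, so (G2) holds. The space $W^n$ is spanned by the paths of length
$n$ which avoid $v_m$, while $\Pp\cap V^n$ contains in addition those from $v_m$ to $v_0$. So the equality in
(G1) holds exactly for $n<m$.

Now keep $\omega$, but take $X=Z$, $\psi=\id$, $K_X=0$ and $K_Y=K_Z=\CC P_{v_1}$. Then (G1) holds, and the
equality in (G2) holds exactly for $n<m-1$.
\end{exm}

\section{Gluing without surjectivity}\label{sec:exc}

We now allow both morphisms to be non-surjective, and keep the notation of Section \ref{sec:surj}.

\begin{defn}
A diagram is \emph{nondegenerate} if $[WR]=V$ and $[\psi_X(X)C]=Z$. It is \emph{excisive} if there is a constant
$M$ such that
\begin{equation}\label{eq:exc}
 \dist(z,M_j(D))\le M\|\delta(z)\|\qquad\text{for all }j\ge1,\ z\in M_j(R),
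\end{equation}
where $\delta$ is applied entrywise.
\end{defn}

Nondegeneracy says that in the square formed by $W,X,Y,Z$ the image of each arrow generates its target as a right
module. Excision concerns only the coefficient algebras. Inequalities of this type are used for pairs of
subalgebras in $K$-theory by Oyono-Oyono and Yu \cite{OY} and by Willett \cite{Wi}.

If $\psi_A$ is surjective, then \eqref{eq:exc} holds with $M=1$, since $\delta(z)$ lifts to an element of $M_j(A)$
of the same norm. It also holds if $C$ is finite dimensional. Indeed, any linear right inverse
$\sigma:\delta(R)\to R$ of $\delta$ is then completely bounded, and $z-\sigma\delta(z)\in M_j(D)$.

Put $\wt A=A+[XX^*]$ and $\wt X=[X\wt A]$ inside $\Aa$. This is a $C^*$-correspondence, the first step of
Pimsner's extension of scalars \cite{Pi}. Define $(\wt Y,\wt B)$ and $(\wt Z,\wt C)$ in the same way, and let
\[
 \wt W=\wt X\oplus_{\wt Z}\wt Y=\Pp\cap(\wt X\oplus\wt Y),\qquad
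 \wt D=\wt A\oplus_{\wt C}\wt B=\Pp\cap(R+[VV^*]).
\]

\begin{theorem}\label{thm:exc}
For a nondegenerate excisive diagram the following hold.
\begin{enumerate}
\item The pullback $\Pp$ is canonically isomorphic to $\Oo_{\wt X\oplus_{\wt Z}\wt Y}$.
\item We have $K_W=D\cap K_V$, and the diagram has the gluing property if and only if
\begin{equation}\label{eq:ideals}
 K_Z\cap\bigl(\psi_A(A)+\omega_B(B)\bigr)=\psi_A(K_X)+\omega_B(K_Y).
\end{equation}
\end{enumerate}
\end{theorem}

In the next two lemmas the diagram is nondegenerate and excisive. For $p=(x,y)\in\Pp$ write
$\bar p=\Psi(x)=\Omega(y)$. We shall use repeatedly that $\|\delta\|\le2$ and that
\[
 \delta(pzq)=\bar p\,\delta(z)\,\bar q\qquad\text{for }p,q\in\Pp,\ z\in\Rr .
\]

\begin{lemma}\label{lem:vacuum}
We have
\begin{enumerate}
\item $\Pp_n=[W^n\Pp_0]$ for $n\ge1$, and $\Pp\cap\Rr_0'=[W\Pp_0W^*]$;
\item $\Pp\cap[VV^*]=[WW^*]$, and $K_Z\cap\delta(R)\subset\delta([VV^*])$;
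\item $\Pp_0=\wt D+[W\Pp_0W^*]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) From $V=[WR]$ and $RV\subset V$ we get $V^n=[W^nR]$. Let $(e_\lambda)$ be a standard approximate unit for
$W^n$. If $p\in\Pp_n\subset[V^n\Rr]$, then $p=\lim e_\lambda p$, and $W^{n*}p\subset\Pp_0$. Similarly, for
$n=1$ and $p\in\Pp\cap\Rr_0'$ we have $p=\lim e_\lambda pe_\lambda$ and $W^*pW\subset\Pp_0$. The reverse
inclusions are clear.

(2) Let $e_\lambda=w_\lambda w_\lambda^*$ be a standard approximate unit for $W$, and let $k\in[VV^*]$. The matrix
$w_\lambda^*kw_\lambda$ has entries in $R$, and $\|\delta(w_\lambda^*kw_\lambda)\|\le\|\delta(k)\|$. Apply
\eqref{eq:exc} to it, and multiply by $w_\lambda$ on the left and by $w_\lambda^*$ on the right. This gives
$\dist(e_\lambda ke_\lambda,[WW^*])\le M\|\delta(k)\|$. In the limit,
\[
 \dist(k,[WW^*])\le M\|\delta(k)\| .
\]
Hence the restriction of $\delta$ to $[VV^*]$ has kernel $[WW^*]$ and closed range.

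Now let $z\in R$ and $c=\delta(z)\in K_Z\subset[ZZ^*]$. By nondegeneracy the elements $\bar w$, $w\in W$, generate
$Z$ as a right module. So $c=\lim\bar e_\lambda c\,\bar e_\lambda=\lim\delta(e_\lambda ze_\lambda)$, and
$e_\lambda ze_\lambda\in[VV^*]$. Thus $c\in\delta([VV^*])$.

(3) Let $p\in\Pp_0$. By Lemma \ref{lem:basic}, $p=z+z'$ with $z\in R$ and $z'\in\Rr_0'$, and
$\delta(z)=-\delta(z')\in C\cap\Cc_0'=K_Z$. By (2) there is $k\in[VV^*]$ with $\delta(k)=\delta(z)$. Then
$z-k\in\wt D$, and $p-(z-k)=z'+k\in\Pp\cap\Rr_0'$. Now apply (1).
\end{proof}

\begin{lemma}\label{lem:generate}
The $C^*$-algebra $\Pp$ is generated by $\wt D$ and $W$.
\end{lemma}

\begin{proof}
The spectral subspaces span a dense subspace of $\Pp$. By Lemma \ref{lem:vacuum}(1) it is therefore enough to
approximate a given $p\in\Pp_0$. Let $\eps>0$. Choose $n\ge1$ and $z\in\sum_{j\le n}[V^jV^{j*}]$ with
$\|p-z\|<\eps$. Then $\|\delta(z)\|\le2\eps$. Iterating Lemma \ref{lem:vacuum}(3), we find
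\[
 s\in\wt D+\sum_{j=1}^{n-1}[W^j\wt DW^{j*}],\qquad q\in[W^n\Pp_0W^{n*}]
\]
with $\|p-s-q\|<\eps$. In particular $\|q-(z-s)\|<2\eps$. Choose a finite row $w$ over $W^n$ with $\|w\|\le1$
and $\|q-ww^*qww^*\|<\eps$.

Left multiplication by $z$ or by $s$ preserves $V^n$, so the matrix $w^*(z-s)w$ has entries in $R$. Since
$\delta(s)=0$, its image under $\delta$ has norm at most $2\eps$. By \eqref{eq:exc} there is a matrix $d$ over $D$
with $\|w^*(z-s)w-d\|\le(2M+1)\eps$. Consequently
\[
 \|p-s-wdw^*\|\le\eps+\|q-ww^*qww^*\|+\|w^*qw-d\|\le(2M+5)\eps .
\]
The element $s+wdw^*$ lies in the $C^*$-algebra generated by $\wt D$ and $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exc}]
(1) The inclusion of $(\wt W,\wt D)$ in $\Pp$ is an injective representation admitting a gauge action. Since
$W\subset\wt W$, it generates $\Pp$ by Lemma \ref{lem:generate}. By Theorem \ref{thm:giut} it remains to show that
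$J_{\wt W}\subset[\wt W\wt W^*]$.

Let $d\in J_{\wt W}$, and let $k\in[\wt W\wt W^*]$ satisfy $(d-k)\wt W=0$. As $\wt W\subset[W\Rr]$, a standard
approximate unit for $W$ gives $k=\lim ke_\lambda=\lim de_\lambda$. Since $dW\subset\Pp\cap V=W$, it follows that
\[
 k\in[WW^*]\subset\wt D\cap[\wt W\wt W^*]\subset J_{\wt W}.
\]
Hence $d-k\in J_{\wt W}\cap\ker\phi_{\wt W}=0$.

(2) The formula for $K_W$ follows from Lemma \ref{lem:vacuum}(2). Equation \eqref{eq:ideals} says that
$K_Z\cap\delta(R)=\delta(K_V)$, and the inclusion $\supset$ always holds.

Assume \eqref{eq:ideals}. Let $z-k\in\wt D$ with $z\in R$ and $k\in[VV^*]$. Then $\delta(z)=\delta(k)\in K_Z$, so
$\delta(z)=\delta(z')$ for some $z'\in K_V$. Now $z-z'\in D$ and $z'-k\in\Pp\cap[VV^*]=[WW^*]$. Thus
$\wt D\subset\Ss$, and $\Ss=\Pp$ by Lemma \ref{lem:generate}.

Conversely, assume that $\Ss=\Pp$, and let $z\in R$ with $\delta(z)\in K_Z$. By Lemma \ref{lem:vacuum}(2) there is
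$k\in[VV^*]$ with $z-k\in\Pp_0=D+\Ss_0'$. So $z-d\in R\cap\Rr_0'=K_V$ for some $d\in D$, and
$\delta(z)=\delta(z-d)\in\delta(K_V)$.
\end{proof}

\begin{cor}\label{cor:one}
Suppose that $\psi$ is surjective and $\omega$ is nondegenerate. Then $\Pp\cong\Oo_{\wt X\oplus_{\wt Z}\wt Y}$,
and the diagram has the gluing property if and only if $K_Z=\psi_A(K_X)+\omega_B(K_Y)$.
\end{cor}

\begin{proof}
The diagram is excisive because $\psi_A$ is surjective. We have $[WR]=X'\oplus Y$, where
$X'=[\psi_X^{-1}(\omega_Y(Y))A]$. The closed subspace $X'$ contains $\ker\psi_X$, so its image in $Z$ is closed.
This image contains $\omega_Y(Y)C$, and hence equals $Z$. Thus $X'=X$, the diagram is nondegenerate, and Theorem
\ref{thm:exc} applies.
\end{proof}

For two surjections the condition $K_W=J_W$ is automatic as well.

\begin{cor}\label{cor:two}
Let $\psi$ and $\omega$ be surjective morphisms with respect to Katsura's ideals. Then the canonical map
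$\Oo_{X\dsz Y}\to\Oo_X\oplus_{\Oo_Z}\Oo_Y$ exists and is injective. It is an isomorphism if and only if
$J_Z=\psi_A(J_X)+\omega_B(J_Y)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:surj}, Remark \ref{rmk:katsura} and Corollary \ref{cor:one}, we need only show that
$J_W\subset J_X\oplus J_Y$. Let $(a,b)\in J_W$. As $W$ projects onto $X$ and $Y$, the operators $\phi_X(a)$ and
$\phi_Y(b)$ are compact.

Suppose first that $a\in\ker\phi_X$. For $b'\in\ker\phi_Y$ choose $a'$ with $(a',b')\in D$. Then
$(aa',bb')\in J_W\cap\ker\phi_W=0$. Hence $b\in J_Y$. Since $\psi$ is surjective, $\psi_A(a)\in\ker\phi_Z$, and so
$\psi_A(a)=\omega_B(b)\in J_Z\cap\ker\phi_Z=0$. Thus $(a,0)\in\ker\phi_W$. It follows that $(a,b)(a,0)^*=0$, that
is, $a=0$.

In general, let $a'\in\ker\phi_X$ and choose $b'$ with $(a',b')\in D$. The previous paragraph, applied to
$(aa',bb')$, gives $aa'=0$. So $a\in J_X$, and $b\in J_Y$ by symmetry.
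\end{proof}

\begin{rmk}
Suppose that $\psi$ is surjective, $\phi_X(A)\subset\Kk(X)$ and $\ker\phi_X$ is complemented. Then
$A=J_X\oplus\ker\phi_X$. As $\psi_A(\ker\phi_X)$ annihilates $J_Z$, we get $J_Z=\psi_A(J_X)$. So Corollary
\ref{cor:two} contains \cite[Theorem 3.3]{RS}, and shows that all the hypotheses involving $\phi_Y$ there can be
omitted. In particular, the boundary map of the even dimensional quantum disc in \cite[Section 4]{RS} satisfies
$J_Z=\psi_A(J_X)$. By Corollary \ref{cor:one}, the gluing property holds when such a disc is attached along any
nondegenerate morphism.
\end{rmk}

\section{$C^*$-algebras of topological graphs}\label{sec:graphs}

We now translate Theorem \ref{thm:exc} into the language of Katsura's topological graphs \cite{Ka3}, with the
conventions of \cite{GQT}. A \emph{topological graph} $E$ consists of locally compact Hausdorff spaces $E^0,E^1$,
a continuous map $s:E^1\to E^0$ and a local homeomorphism $r:E^1\to E^0$. Its correspondence $X_E$ over $C_0(E^0)$
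is the completion of $C_c(E^1)$ for the inner product
$\langle\xi,\eta\rangle(v)=\sum_{r(e)=v}\overline{\xi(e)}\eta(e)$, with left action through $s$. One puts
$C^*(E)=\Oo_{X_E}$. The open set $E^0_\reg$ is determined by $J_{X_E}=C_0(E^0_\reg)$, and $E^0_\sing$ is its
complement. For the rest of the paper all chosen ideals $K_X,K_Y,K_Z$ are Katsura's ideals.

A \emph{regular factor map} $f:G\to E$ is a pair of proper continuous maps $G^i\to E^i$ which intertwine the
source and range maps, carry $r^{-1}(v)$ bijectively onto $r^{-1}(f(v))$ for each $v\in G^0$, and satisfy
$f(G^0_\sing)\subset E^0_\sing$. Composition with $f$ gives a pair of maps from $(X_E,C_0(E^0))$ to
$(X_G,C_0(G^0))$ satisfying (C1)--(C3). The image of $X_E$ is dense in each fibre $\ell^2(r^{-1}(v))$, so by a
partition of unity it generates $X_G$. We thus obtain a nondegenerate morphism.

Consider a commuting square of regular factor maps $f:G\to E$, $g:G\to F$, $E\to H$ and $F\to H$. Let
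$\pi:E^0\sqcup F^0\to H^0$ be the resulting map. By a \emph{step} we mean a passage from $f(v)$ to $g(v)$, or back,
for some $v\in G^0$.

\begin{theorem}\label{thm:graphs}
Suppose that $\pi$ is surjective, and that for some $\ell$ any two points in a fibre of $\pi$ are joined by at most
$\ell$ steps. Put $\Sigma=E^0_\sing\sqcup F^0_\sing$. Then the following are equivalent.
\begin{enumerate}
\item $C^*(H)\cong C^*(E)\oplus_{C^*(G)}C^*(F)$ canonically.
\item Every $h\in C_0(\Sigma)$ with $h\circ f=h\circ g$ on $G^0_\sing$ is constant on the fibres of $\pi|_\Sigma$.
\end{enumerate}
If $f$ is injective, they are also equivalent to
\begin{enumerate}
\item[(3)] $g$ maps $U=G^0_\reg\cap f^{-1}(E^0_\sing)$ injectively into $F^0_\reg$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X,Y,Z$ be the correspondences of $E,F,G$. We first check excision. Let $h\in C_0(E^0\sqcup F^0,M_j)$,
$\eta=\|\delta(h)\|$ and $\eps>0$. Two values of $h$ on one fibre of $\pi$ differ by at most $\ell\eta$. Since $\pi$
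is closed, each $u\in H^0$ has an open neighbourhood $O_u$ and a matrix $c_u$ such that
$\|h-c_u\|<\ell\eta+\eps$ on $\pi^{-1}(O_u)$. Choose finitely many nonnegative $\chi_i\in C_c(O_{u_i})$ with
$\sum\chi_i\le1$, and with equality on the compact set $\pi(\{\|h\|\ge\eps\})$. Then
\[
 \Bigl\|h-\sum_i(\chi_i\circ\pi)c_{u_i}\Bigr\|\le\ell\eta+2\eps .
\]
The case $\eta=0$ shows that $D=C_0(H^0)$, and the general case gives \eqref{eq:exc} with $M=\ell$.

The module $X_H$ embeds isometrically in $W$, and $[X_HR]=V$ by nondegeneracy. With a standard approximate unit
for $X_H$, each $w\in W$ satisfies $w=\lim e_\lambda w\in[X_HD]=X_H$. So $W=X_H$ and the diagram is nondegenerate.
The canonical map $C^*(H)\to\Pp$ exists because the maps into $H$ are regular. By Remark \ref{rmk:katsura} and
Theorem \ref{thm:exc}, condition (1) is equivalent to \eqref{eq:ideals}.

Equation \eqref{eq:ideals} says precisely that $D$ maps onto $A/J_X\oplus_{C/J_Z}B/J_Y$. The latter algebra consists
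of the functions $h$ considered in (2). Since $\pi|_\Sigma$ is proper, such a function comes from $C_0(H^0)$ if and
only if it is constant on the fibres. So (1) and (2) are equivalent.

If $f$ is injective, then $\psi_A$ is surjective and $J_Z/\psi_A(J_X)=C_0(U)$. So \eqref{eq:ideals} says that the
$C^*$-subalgebra $\{h\circ g|_U:h\in C_0(F^0_\reg)\}$ is all of $C_0(U)$. By the Stone-Weierstrass theorem this is
equivalent to (3).
\end{proof}

The hypothesis holds with $\ell=2$ for every regular adjunction graph in the sense of \cite{GQT}, so (3) decides
the pullback problem for all of them. For discrete graphs $U$ is the set of breaking vertices, whose role in this
problem is known from \cite{BS,HT}. The hypothesis also holds whenever $G^0$ is finite and $H^0$ is the pushout of
the vertex sets, with no injectivity assumption.

In \cite[Section 3.3]{GQT} it is asked whether the maps into an adjunction graph are automatically regular when $f$
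and $g$ are. The next example shows that they are not. It also shows that the condition
$J_W\subset J_X\oplus J_Y$ in Theorem \ref{thm:surj} cannot be omitted.

\begin{exm}
Let $E^0=[0,1]\sqcup\{w\}$, with a single edge from $0$ to $w$. Let $G$ be the subgraph $[0,1]$ without edges, let
$F$ be a single vertex without edges, and let $g$ be constant. The sinks are dense in each of the three graphs, so
all vertices are singular, and both $g$ and the inclusion $f$ are regular factor maps. The adjunction graph $H$ has
two vertices joined by one edge, and $W=X_H$. The image of $[0,1]$ is a regular vertex of $H$, so neither
$E\to H$ nor $F\to H$ is regular. Corollary \ref{cor:one} gives $\Pp=\Oo(0,W)\cong M_2\oplus\CC$, whereas
$C^*(H)\cong M_2$.
\end{exm}

\section{Non-existence of a general criterion}\label{sec:borel}

In this section we show that without either one of the two hypotheses of Theorem \ref{thm:exc} there is no Borel
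criterion for the gluing property. We use Hurewicz's theorem \cite[Theorem 27.5]{Ke}: in the space of compact subsets
of $[0,1]$ with the Vietoris topology, the countable sets do not form a Borel set. This theorem has been put to a
similar use in topological dynamics by Darji and Garc\'\i a-Ramos \cite{DG}.

By a \emph{tree} we mean a rooted tree with finite levels in which every vertex has a child. We regard it as a
directed graph with an edge from each vertex to each of its children. All its vertices are regular, and maps which
preserve levels and parents are regular factor maps. We write $\partial T$ for the compact space of rays starting
at the root of $T$.

For $n\ge0$ and $0\le i\le3^n$, consider the closed interval
\[
 \Delta_{n,i}=\bigl[(i-1)3^{-n},(i+1)3^{-n}\bigr].
\]
The \emph{parent} of $\Delta_{n+1,i}$ is $\Delta_{n,j}$, where $j$ is the unique integer with $i-3j\in\{-2,0,2\}$.
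Then $0\le j\le3^n$, the integers $i$ and $j$ have the same parity, and $\Delta_{n+1,i}\subset\Delta_{n,j}$. The
intervals with even $i$ form a tree $E$, and those with odd $i$ form a tree $F$. The pairs consisting of a vertex of
$E$ and a vertex of $F$ of the same level form a third tree $\Pi$.

Let $\Gg$ be the set of subtrees of $\Pi$ which contain all pairs $(\Delta_{n,i},\Delta_{n,j})$ with $|i-j|=1$.
It is a compact subset of $\{0,1\}^{\Pi^0}$. Each $G\in\Gg$ comes with projections $G\to E$ and $G\to F$.

\begin{theorem}\label{thm:borel}
For $G\in\Gg$ put $Q_G=C(\partial E)\oplus_{C(\partial G)}C(\partial F)$.
\begin{enumerate}
\item The diagram $X_E\to X_G\leftarrow X_F$ is nondegenerate, satisfies \eqref{eq:ideals}, and has $K_W=J_W$.
It has the gluing property if and only if $Q_G=\CC1$.
\item There is also an excisive diagram, explicitly determined by $G$, which has the gluing property if and only if
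$Q_G=\CC1$.
\item The set $\{G\in\Gg:Q_G=\CC1\}$ is not Borel.
\end{enumerate}
\end{theorem}

For a compact set $L\subset[0,1]$, let $G_L$ consist of those pairs in $\Pi$ for which no point of $L$ lies strictly
between the two intervals.

\begin{lemma}\label{lem:staircase}
We have $G_L\in\Gg$, and $Q_{G_L}=\CC1$ if and only if $L$ is countable. Moreover, for each $G\in\Gg$ the maps
$\partial G\to\partial E$ and $\partial G\to\partial F$ are surjective.
\end{lemma}

\begin{proof}
The set $G_L$ is closed under taking parents, since parents are larger intervals. It contains the pairs with
$|i-j|=1$, since these intervals overlap. Suppose that $\Delta_{n,i}$ and $\Delta_{n,j}$, with $i<j$, form a pair in
$G_L$. Their children $\Delta_{n+1,3i+2}$ and $\Delta_{n+1,3j-2}$ have exactly the same points strictly between
them, and so also form a pair in $G_L$. Thus $G_L\in\Gg$.

A ray $\alpha$ of $E$ or $F$ is a nested sequence of intervals shrinking to a point $\tau(\alpha)\in[0,1]$. The map
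$\tau$ is continuous. Each level of either tree covers $[0,1]$, so by K\"onig's lemma $\tau$ maps each of
$\partial E$ and $\partial F$ onto $[0,1]$. A point lies strictly between $\tau(\alpha)$ and $\tau(\beta)$ if and
only if it lies strictly between the intervals of $\alpha$ and $\beta$ at some level. Hence $\partial G_L$ consists
of the pairs $(\alpha,\beta)\in\partial E\times\partial F$ such that no point of $L$ lies strictly between
$\tau(\alpha)$ and $\tau(\beta)$. If $\tau(\alpha)=\tau(\beta)$, then the intervals of $\alpha$ and $\beta$ meet at
each level, so $(\alpha,\beta)\in\partial G$ for every $G\in\Gg$. This proves the last assertion.

It also follows that an element of $Q_{G_L}$, viewed as a function on $\partial E\sqcup\partial F$, is constant on
the fibres of the quotient map $\tau$. Therefore
\[
 Q_{G_L}\cong\{h\in C[0,1]:h(s)=h(t)\text{ whenever }s<t\text{ and }(s,t)\cap L=\emptyset\}.
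\]
If $L$ is countable, such a function takes only countably many values, and so is constant. If $L$ is uncountable, it
carries a non-atomic probability measure, whose distribution function is a nonconstant element of this algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
Let $\KK$ be the compact operators, with matrix units $e_{m,n}$ for $m,n\ge0$. For a vertex $v$ of level $n$ in a tree
$T$, let $1_v\in C(\partial T)$ be the indicator function of the rays through $v$. Send the vertex projection $P_v$ to
$1_v\otimes e_{n,n}$, and the edge ending at $v$ to $1_v\otimes e_{n-1,n}$. This is an injective covariant
representation which admits a gauge action and generates $C(\partial T)\otimes\KK$. So Theorem \ref{thm:giut} gives
$C^*(T)=C(\partial T)\otimes\KK$, naturally in $T$.

(1) Comparing matrix entries, we see that $\Pp=Q_G\otimes\KK$. The pairs with $|i-j|=1$ link together all the
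intervals of a given level. Hence the elements of $D$ and $W$ are constant on levels, that is,
\[
 D=[1\otimes e_{n,n}:n\ge0],\qquad W=[1\otimes e_{n,n+1}:n\ge0].
\]
It follows that the diagram is nondegenerate, that $K_W=D=J_W$ and that $\Ss=1\otimes\KK$. Equation
\eqref{eq:ideals} holds because all vertices are regular. Finally, $\Ss=\Pp$ if and only if $Q_G=\CC1$.

(2) Keep $(X,A)=(X_E,c_0(E^0))$ and the injective map $\Psi:C^*(E)\to\Cc=C(\partial G)\otimes\KK$. Take for $(Z,C)$
the spectral subspaces $(\Cc_1,\Cc_0)$. As $[ZZ^*]=C$, Theorem \ref{thm:giut} gives $J_Z=C$ and $\Oo_Z=\Cc$, and
$\Psi$ restricts to a morphism $\psi$. Let $Y=0$ and $B=C(\partial F)\subset C(\partial G)$, and put
$\omega_B(b)=b\otimes e_{0,0}$. Then $J_Y=0$, $\Oo_Y=B$ and $\Pp\cong Q_G$. If $o$ is the root of $E$, then $W=0$ and
$\Ss=D=\CC(P_o,1)$. So the gluing property again means that $Q_G=\CC1$. For $(a,b)\in M_j(R)$ we have
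\[
 \|\delta(a,b)\|=\max\Bigl\{\|a(o)-b\|,\ \sup_{v\ne o}\|a(v)\|\Bigr\}=\|(a,b)-a(o)\otimes(P_o,1)\|,
\]
so the diagram is excisive with $M=1$.

(3) For a fixed pair in $\Pi$, the compact sets $L$ for which $G_L$ contains it are those missing a certain open
interval, and they form a closed set. So $L\mapsto G_L$ is a Borel map. By Lemma \ref{lem:staircase}, the preimage of
$\{G\in\Gg:Q_G=\CC1\}$ is the set of countable compact sets, which is not Borel by Hurewicz's theorem.
\end{proof}

\end{document}
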